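# Branch Misses in Quicksort under Arbitrary and Optimal Predictors

Claude

*Autonomous unpublished manuscript*

## Abstract

Martínez, Nebel and Wild determined the leading term of the expected number of branch misses in classic Quicksort and in Yaroslavskiy's dual-pivot Quicksort. They treated three prediction schemes, each with one or two private bits per branch. This leaves open how other predictors behave, how the count fluctuates, and how few misses are possible.

We analyze finite-state predictors that may be randomized, share memory between branches, and keep their state across recursive calls. Under two natural conditions, the number of misses has mean $c\,n\ln n+bn+O(n^{1-\varepsilon})$, variance asymptotic to $\sigma^2n^2$, and a limit law. We then determine the infimum of the leading coefficient over all predictors, over local predictors with $K$ states per branch, and, for median-of-$k$ Quicksort, over all predictors with $K$ states in total. The last infimum equals the coefficient for saturating counters with $4K-4$ states per branch.

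## 1 Introduction

Quicksort partitions its input around one or more pivots, usually taken from a small sample, and sorts the parts recursively. Two important variants are classic Quicksort (CQS), with one pivot and two crossing pointers, and Yaroslavskiy's dual-pivot Quicksort (YQS).

A pipelined processor guesses the outcome of each conditional jump before computing it. A wrong guess, or *branch miss*, is expensive, and key comparisons are hard to guess. Brodal and Moruz [4] proved a general trade-off between comparisons and branch misses in sorting. Kaligosi and Sanders [8] and Biggar et al. [3] studied the effect in Quicksort.

The closest earlier work is that of Martínez, Nebel and Wild [10]. For CQS and YQS with pivot sampling, they found the coefficient of $n\ln n$ in the expected number of misses under the 1-bit predictor and two 2-bit predictors. They assume that each branch has its own automaton, running in its steady state, and they suggest that more elaborate predictors probably do worse. Wild [16] extended the analysis to multiway partitioning. Markov-chain analyses of predictors also exist for searching and pattern matching [1, 11].

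We strengthen the main theorem of [10] in three respects.

1. **General predictors.** We obtain the leading term, with error $O(n)$, for every finite-state predictor whose long-run miss rate does not depend on its initial state. Some such condition is needed.
2. **Second term and distribution.** If the predictor can also forget its initial state, we obtain a linear term, the variance and a limit law. This covers the three schemes of [10]. The difficulty is that the predictor's state makes the recursive calls dependent.
3. **Optimal constants.** We determine how small the leading term can be. For CQS without sampling, two 2-bit saturating counters give the coefficient $0.5708$. The same value is the infimum for a single randomized bit shared by both comparisons. The infimum for two shared bits is $0.5108$, and no predictor gets below $1/2$.

We use several known ideas. Conditioning on the pivot values comes from [10]. The limit law uses Rösler's contraction method [14]. Our bound for local predictors adapts the Hellman–Cover theory of testing with finite memory [6] (see [2] for a survey), and we use the Markov chain tree theorem as Leighton and Rivest did [9]. The exact bound for shared memory needs a further argument, because the location of a branch is itself informative. Randomized counter updates have been proposed for hardware in [13].

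## 2 Generalized Quicksort

### 2.1 Pivot Sampling

Fix $s\ge2$ and nonnegative integers $\mathbf t=(t_1,\dots,t_s)$. From a sample of $k=t_1+\dots+t_s+s-1$ elements we choose $s-1$ pivots that split the rest of the sample into groups of sizes $t_1,\dots,t_s$. Elements outside the sample are *ordinary*. The pivots divide them into $s$ *classes*: small and large in CQS, and small, medium and large in YQS.

### 2.2 Partitioning Methods

An executed *branch* is a pair consisting of a code location and an outcome. A *partitioning method* has a finite set $U$ of control states and an initial state $u_0$. It reads the ordinary elements one at a time, and its actions depend only on their classes. The current control state and the class just read determine a finite sequence of branches and the next control state. The last $O(1)$ elements, where the pointers meet, may instead cause any bounded number of branches.

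CQS and YQS, as given in [10], have the two control states *left* and *right*.

- **CQS.** Location $c1$ tests an element in state *left*, and $c2$ does so in state *right*. The next state is *left* exactly if the element is small.
- **YQS.** In state *left*, location $y1$ tests whether the element is small, and if it is not, $y2$ separates medium from large. In state *right*, $y3$ tests whether it is large, and if it is not, $y4$ separates small from medium. The next state is *right* exactly if the element is large.

In both methods we let the branch sequence of an element begin with its first key comparison. The other branches of the loop have constant outcomes until the pointers meet.

### 2.3 From Partitioning to Sorting

Calls of size at most a constant $w\ge k$ use Insertionsort. A larger call selects pivots, partitions, and runs its $s$ subcalls in order. Outside the partitioning loop and the subcalls it executes $O(1)$ branches, determined by the order of the sample and the classes of the elements.

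As in [10], randomness is preserved: given everything executed so far, the subarray of a new call is in uniformly random order. Shuffling the unused sample elements within each class ensures this. The branches of a call do not otherwise depend on its context.

## 3 Notation and Preliminaries

The input is a random permutation of length $n$, and $BM_n$ is the total number of branch misses. We write $\alpha_j=t_j+1$, $\kappa=k+1$ and $q=1-p$. The harmonic numbers are $H_n$, and $x^{\overline m}$ is a rising factorial. Implied constants may depend on the algorithm and the predictor. The constant $\varepsilon>0$ may decrease from one occurrence to the next.

We may take the keys of a call to be independent and uniform in $(0,1)$. The pivots cut this interval into lengths $\mathbf D=(D_1,\dots,D_s)$ with the Dirichlet distribution $\mathrm{Dir}(\alpha_1,\dots,\alpha_s)$. The subproblem sizes satisfy $\sum_jJ_j=n-s+1$ and

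$$
\mathbb P(J_j=i)=\binom{i}{t_j}\binom{n-1-i}{k-1-t_j}\Big/\binom nk=O(1/n).\tag{3.1}
$$

Moreover, $J_j/n-D_j\to0$ in $L^2$.

## 4 Generalized Quicksort Recurrence

The discrete entropy is

$$
\mathcal H=\sum_{j=1}^s\frac{\alpha_j}{\kappa}(H_\kappa-H_{\alpha_j})=-\mathbb E\sum_{j=1}^sD_j\ln D_j .
$$

**Theorem 4.1 (Quicksort Recurrence).** *Suppose that $\mu_n=\sum_j\mathbb E\,\mu_{J_j}+an+O(n^{1-\varepsilon})$ for $n>w$. Then, for some $b$ and $\varepsilon'>0$,*

$$
\mu_n=\frac a{\mathcal H}\,n\ln n+bn+O(n^{1-\varepsilon'}).
$$

*If the hypothesis holds with $\le$ or $\ge$, the same inequality holds between $\mu_n$ and $\frac a{\mathcal H}n\ln n+O(n)$.*

Results of this kind go back to Hennequin [7]; see also [5]. Appendix A proves the form we need.

## 5 Branch Mispredictions

### 5.1 Probabilities of Branches

Given $\mathbf D=\mathbf d$, the classes of the ordinary elements are independent with distribution $\mathbf d$. In CQS and YQS, comparison location $i$ is therefore executed $e_i(\mathbf d)n+O(1)$ times on average. Apart from the last $O(1)$ elements, each execution is taken with probability $p_i(\mathbf d)$, independently of the past. The values are those of [10]:

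| $i$ | $e_i(\mathbf d)$ | $p_i(\mathbf d)$ |
|---|---|---|
| $c1$ | $d_1$ | $d_1$ |
| $c2$ | $d_2$ | $d_2$ |
| $y1$ | $d_1+d_2$ | $d_2+d_3$ |
| $y2$ | $(d_1+d_2)(d_2+d_3)$ | $d_2/(d_2+d_3)$ |
| $y3$ | $d_3$ | $d_1+d_2$ |
| $y4$ | $d_3(d_1+d_2)$ | $d_1/(d_1+d_2)$ |

### 5.2 Branch Prediction Schemes

A *predictor* guesses each outcome from the current location, the earlier branches and its own coin tosses. A *$K$-state predictor* bases its guess on the location and one of $K$ states. Its next state is drawn from a distribution that depends on the state, the location and the outcome. The state is never reset. This includes history registers and hashed tables with collisions.

For $\mathbf d$ in the open simplex, the pair (control state, predictor state) is a Markov chain with one step per element. Its transition matrix is

$$
P(\mathbf d)=d_1P_1+\dots+d_sP_s
$$

for fixed stochastic matrices $P_j$. Let $\Pi(\mathbf d)$ be the Cesàro limit of its powers, and let $g(z)$ be the expected number of misses in one step from $z$. The long-run number of misses per element from $z$ is

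$$
r_z(\mathbf d)=(\Pi(\mathbf d)g)(z).
$$

**Definition.** A finite-state predictor is *steady* if $r_z(\mathbf d)=r(\mathbf d)$ does not depend on $z$. It is *forgetful* if there is a size $n_0>w$ such that, from any two states, a call of size $n_0$ can end in a common state.

**Local predictors.** In CQS and YQS, a *local* predictor gives each comparison location its own automaton and predicts the other branches by their usual outcomes. Suppose that the automaton at $i$ has a single closed class and stationary miss rate $f^{(i)}(p)$ on independent outcomes with bias $p$. Then the predictor is steady, with

$$
r(\mathbf d)=\sum_ie_i(\mathbf d)\,f^{(i)}(p_i(\mathbf d)).\tag{5.1}
$$

For $\lambda\in[0,\infty]$ put

$$
f_{m,\lambda}(p)=\frac{\lambda p^mq+q^mp}{\lambda p^m+q^m},\qquad f_m=f_{m,1},\qquad f_\infty(p)=\min(p,q).
$$

The saturating counter with $2m$ states has stationary weights proportional to $(p/q)^j$, so its miss rate is $f_m$. The cases $m=1,2$ are the 1-bit predictor and the 2-bit saturating counter.

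Saturating counters and the flip-on-consecutive predictor of [10] are forgetful, since a run of $L$ equal outcomes erases their state when $L$ is large. In CQS, $L$ small elements followed by $L+1$ large ones produce such a run at both locations. In YQS, take $L$ medium elements followed by $L$ pairs (large, small).

**Two-level predictors.** Here a history register selects one of several copies of the automaton of a location [17]. The selection depends only on the past, so each copy still sees independent outcomes with bias $p_i$. If no copy is shared between locations, the predictor is steady and (5.1) holds unchanged.

### 5.3 Results

**Theorem 5.1 (Main Result).** *Fix a partitioning method, $\mathbf t$, $w$, a finite-state predictor and its initial state.*

*(a) Let $a^-$ and $a^+$ be the minimum and maximum of $\mathbb E\,r_{(u_0,x)}(\mathbf D)$ over the predictor states $x$. Then*

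$$
\frac{a^-}{\mathcal H}n\ln n-O(n)\le\mathbb E\,BM_n\le\frac{a^+}{\mathcal H}n\ln n+O(n).
$$

*For a steady predictor, $a^-=a^+=a:=\mathbb E\,r(\mathbf D)$.*

*(b) If the predictor is steady and forgetful, there are $b$ and $\varepsilon>0$, independent of the initial state, such that*

$$
\mathbb E\,BM_n=\frac a{\mathcal H}n\ln n+bn+O(n^{1-\varepsilon}).
$$

*Furthermore, $(BM_n-\mathbb E\,BM_n)/n$ converges in distribution and with second moments to the unique centered, square-integrable solution of*

$$
X\overset{\mathcal D}=\sum_{j=1}^sD_jX_j+\Phi(\mathbf D),\qquad
\Phi(\mathbf d)=r(\mathbf d)+\frac a{\mathcal H}\sum_jd_j\ln d_j .\tag{5.2}
$$

*Here the $X_j$ are copies of $X$, independent of each other and of $\mathbf D$. In particular,*

$$
\frac{\operatorname{Var}BM_n}{n^2}\to\sigma^2=\frac{\mathbb E\,\Phi(\mathbf D)^2}{1-\sum_j\alpha_j^{\overline2}/\kappa^{\overline2}},
$$

*and $\sigma>0$ whenever $a>0$.*

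Appendix B analyzes one partitioning step, and Appendix C completes the proof.

The *optimal constant* of a class of predictors is the infimum over the class of

$$
\liminf_{n\to\infty}\ \mathcal H\,\frac{\mathbb E\,BM_n}{n\ln n}.
$$

**Theorem 5.2 (Optimal Predictors).** *Consider CQS or YQS with any $\mathbf t$, and let $K\ge2$.*

*(a) For all predictors, with unlimited memory, the optimal constant is*

$$
a_\infty=\sum_i\mathbb E\bigl[e_i(\mathbf D)f_\infty(p_i(\mathbf D))\bigr].
$$

*(b) For local predictors with $K$ states per location, it is*

$$
\sum_i\min_{\lambda\in[0,\infty]}\mathbb E\bigl[e_i(\mathbf D)f_{K-1,\lambda}(p_i(\mathbf D))\bigr].
$$

*(c) For CQS with $t_1=t_2$, the optimal constant of all $K$-state predictors is*

$$
\mathbb E\,f_{2K-2}(D_1).
$$

The constant $a_\infty$ is that of the oracle used as a benchmark in [8]. The proof is in Appendix D.

For large $K$, consider the measures $A\mapsto\mathbb E[e_i(\mathbf D)\mathbf 1\{p_i(\mathbf D)\in A\}]$. They have polynomial densities that are positive on $(0,1)$. Let $\omega$ be the sum of these densities at $1/2$.

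**Theorem 5.3 (Large Memory).** *For any $\mathbf t$ and $K\to\infty$, the optimal constant exceeds $a_\infty$ by the following amounts.*

| Predictors | Algorithm | Excess |
|---|---|---|
| saturating counters, $K$ states each ($K$ even) | both | $\sim\pi^2\omega/(12K^2)$ |
| local, $K$ states each | both | $\sim\pi^2\omega/(48K^2)$ |
| deterministic local, $K$ states each | both | $\sim\pi^2\omega/(48K^2)$ |
| all, $K$ states in total | CQS | $\sim\pi^2\omega/(192K^2)$ |
| all, $K$ states in total | YQS | $\Theta(K^{-2})$ |

The proof is in Appendix E.

## 6 Discussion

### 6.1 Comparison of Predictors

Suppose that all locations have the same miss rate $f$, with $f(p)=f(q)$. Integrating (5.1) gives $a=\int_0^1f(p)G\,dp$, where $G$ is a polynomial in $u=pq$. The last four rows below list the coefficient $a/\mathcal H$.

| | CQS $(0,0)$ | YQS $(0,0,0)$ | CQS $(1,1)$ | YQS $(1,1,1)$ |
|---|---|---|---|---|
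| $G$ | $1$ | $\frac{13}{12}+3u$ | $6u$ | $\frac{61}7u+5u^2$ |
| $\mathcal H$ | $1/2$ | $5/6$ | $7/12$ | $19/20$ |
| $f_1$ | 0.6667 | 0.6733 | 0.6857 | 0.6867 |
| $f_2$ | 0.5708 | 0.5847 | 0.6106 | 0.6131 |
| $f_3$ | 0.5374 | 0.5518 | 0.5784 | 0.5811 |
| $f_\infty$ | $1/2$ | $41/80$ | $15/28$ | $1145/2128$ |

The rows $f_1$ and $f_2$ agree with the main theorem of [10]. Randomized 2-bit automata approach the row $f_3$. By Theorem 5.3, a large saturating counter wastes one bit, even in comparison with deterministic automata.

The suggestion in [10] that elaborate predictors do worse is not borne out in the leading term. Two-level predictors without collisions have exactly the same coefficient as their underlying automata, and suitably shared memory does better.

### 6.2 CQS versus YQS

The conclusion of [10] that the two algorithms incur nearly equal numbers of misses holds much more widely. Take any symmetric $f$ with $f_\infty\le f\le\frac12$. The coefficient for YQS with $\mathbf t=(1,1,1)$, as in Java 7, divided by that for median-of-three CQS is

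$$
\frac{20}{19}\cdot\frac{61+35\bar u}{72},\qquad\bar u=\frac{\int fu^2\,dp}{\int fu\,dp}\le\frac14 .
$$

Use $f\ge\frac12-|p-\frac12|$ where $u>c$, and $f\le\frac12$ elsewhere. This gives

$$
\int fu(u-c)\,dp\ge\frac12\Bigl(\frac1{30}-\frac c6\Bigr)-\int_c^{1/4}v(v-c)\,dv,
$$

which is positive for $c=0.19$. Hence $\bar u\ge0.19$, and the ratio always lies between $0.989$ and $1.02$.

Fluctuations can also be small. For CQS without sampling and with 1-bit prediction, Theorem 5.1 gives $\sigma^2=\frac{11}{15}-\frac{2\pi^2}{27}\approx0.00225$.

### 6.3 Limits of the Results

Without steadiness there need not be a leading coefficient. In CQS without sampling, let a predictor count the comparisons of the first partitioning step modulo 2. Depending on the result, it acts from then on as the 1-bit predictor or as the 2-bit saturating counter. The count is $n$ plus a constant, so $\mathbb E\,BM_n/(n\ln n)$ has the two limit points $2/3$ and $\pi/2-1$.

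Forgetfulness cannot be omitted from Theorem 5.1(b). Let a predictor toss one coin at the start and, on heads, deliberately miss one predictable branch after each partitioning loop. It can be steady, but the coin contributes a two-valued term of order $n$.

Some optimal constants remain open. For shared memory, we have only the asymptotics for skewed CQS and only the order of the excess for YQS. We do not know the exact optimum for deterministic predictors with a given $K$. Our randomized constructions approach their infima by changing state rarely, so they are statements about the leading term only.

# Appendix

## A Solution of the Recurrence

Put $\tau_n=\mu_n-\sum_j\mathbb E\,\mu_{J_j}$ for $n\ge k$, and $\tau_n=\mu_n$ otherwise. Then $\tau_n=a(n+1)+O(n^{1-\varepsilon})$. By (3.1), the formal generating functions satisfy

$$
\frac{(\mu-\tau)^{(k)}(z)}{k!}=\sum_j\frac{\mu^{(t_j)}(z)}{t_j!}(1-z)^{t_j-k}.
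$$

With $\theta=(1-z)\frac d{dz}$ we have $(1-z)^m\frac{d^m}{dz^m}=\theta^{\overline m}$. Hence

$$
\Lambda(\theta)(\mu-\tau)=R(\theta)\tau,\qquad
R(\zeta)=\sum_j\frac{k!}{t_j!}\zeta^{\overline{t_j}},\qquad
\Lambda(\zeta)=\zeta^{\overline k}-R(\zeta).
$$

For $\Re\zeta>0$, the Beta integral gives $R(\zeta)/\zeta^{\overline k}=\sum_j\mathbb E\,D_j^{\zeta-1}$. This sum equals 1 at $\zeta=2$ and has derivative $-\mathcal H$ there. Its modulus is less than 1 elsewhere in $\Re\zeta\ge2$. Thus 2 is a simple root of $\Lambda$, the residue of $R/\Lambda$ at 2 is $1/\mathcal H$, and all other roots have real part below 2.

Choose a positive $\gamma\in[1-\varepsilon,1)$ larger than $\Re\zeta-1$ for all the other roots. The equation $(\theta-\zeta)y=v$ reads

$$
(n+1)y_{n+1}=(n+\zeta)y_n+v_n .
$$

Suppose that $v_n=\beta(n+1)+O(n^\gamma)$.

- For a root $\zeta\ne2$, every solution is $\beta(n+1)/(2-\zeta)+O(n^\gamma)$. Indeed, the remainder $\tilde y$ satisfies $|\tilde y_{n+1}|\le(1+\frac{\Re\zeta-1}n+O(n^{-2}))|\tilde y_n|+O(n^{\gamma-1})$, and induction applies.
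- For $\zeta=2$, division by $(n+1)(n+2)$ makes the equation telescope. Every solution is $\beta(n+1)H_{n+1}+\beta'(n+1)+O(n^\gamma)$ for some $\beta'$.

Since $\deg R<k$, the partial fraction expansion of $R/\Lambda$ and these two rules give a particular solution

$$
\frac a{\mathcal H}(n+1)H_{n+1}+\beta''(n+1)+O(n^\gamma).
$$

The same rules, with the factor $\theta-2$ inverted last, show that every solution of $\Lambda(\theta)y=0$ is a multiple of $n+1$ plus $O(n^\gamma)$. This proves the expansion. The inequalities follow by induction, comparing with the solution of the corresponding equation. ∎

## B One Partitioning Step

Let $T$ count the misses of a call of size $n$ outside its subcalls.

**Lemma B.1.** *For every entry state,*

$$
a^-n-O(n^{1-\varepsilon})\le\mathbb E\,T\le a^+n+O(n^{1-\varepsilon}).
$$

*For a steady predictor, $\|T-nr(\mathbf D)\|_2=O(n^{1-\varepsilon})$.*

*Proof.* Condition on $\mathbf D=\mathbf d$ and put $\delta=\min_jd_j$. Let $(Z_t)$ be the chain of Section 5.2, with $N$ states and matrix $P=P(\mathbf d)$. Write $r(z)=r_z(\mathbf d)$.

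The transition graph does not depend on $\mathbf d$. Choose one root in each closed class. From any state, a root is reached within $N$ steps with probability $\Omega(\delta^N)$. The first time $\tau\ge0$ at a root therefore has mean $O(\delta^{-N})$. Define

$$
h(z)=\mathbb E_z\sum_{t<\tau}(g-r)(Z_t)=O(\delta^{-N}).
$$

Then $h-Ph=g-r$. Away from the roots, this follows by conditioning on the first step. At a root it holds because $g-r$ has stationary mean zero on the closed class, and so has expected sum zero over an excursion.

Let $m_t$ be the number of misses in step $t$. The variables

$$
\xi_t=m_t+h(Z_t)-g(Z_{t-1})-Ph(Z_{t-1})
$$

are martingale differences of size $O(\delta^{-N})$. For the $M=n-O(1)$ regular steps,

$$
\sum_{t=1}^Mm_t=\sum_{t=0}^{M-1}r(Z_t)+h(Z_0)-h(Z_M)+\sum_{t=1}^M\xi_t .
$$

Since $Pr=r$, the conditional mean of $T$ is $nr(Z_0)+O(\delta^{-N})$. In the steady case, the conditional second moment of $T-nr(\mathbf d)$ is $O(n\delta^{-2N})$.

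The state $Z_0$ is independent of $\mathbf D$, because the relative order of the sample is independent of its order statistics. Each $D_j$ has a bounded density, so $\mathbb P(\min_jD_j<\eta)=O(\eta)$. On this event we use $T=O(n)$. The error in the mean is then $O(\eta^{-N}+n\eta)$, and the second moment is $O(n\eta^{-2N}+n^2\eta)$. Take $\eta=n^{-1/(2N+1)}$. ∎

We also need the following result ([9]; see [12, Section 3]).

**Markov Chain Tree Theorem.** *Let a chain have $N$ states and $\nu$ closed classes. Consider the spanning forests of its transition graph that consist of $\nu$ trees, one rooted in each closed class, with edges directed toward the roots. Weight each forest by the product of its $N-\nu$ transition probabilities. Then $\Pi(z,z')$ is the fraction of the total weight carried by forests in which $z$ lies in a tree with root $z'$.*

In particular, $r_z(\mathbf d)$ is a rational function of $\mathbf d$.

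## C Proof of the Main Result

Let $Y_n^x$ count the misses in a call of size $n$ entered in state $x$, and put $\mu_n^x=\mathbb E\,Y_n^x$. Let $x_j$ be the random entry state of subcall $j$. Given everything before that subcall, its count $Y^{(j)}$ is distributed as $Y_{J_j}^{x_j}$. Hence

$$
\mu_n^x=\mathbb E\,T+\sum_j\mathbb E\,\mu_{J_j}^{x_j}.\tag{C.1}
$$

Applying Lemma B.1 and Theorem 4.1 to $\min_x\mu_n^x$ and $\max_x\mu_n^x$ proves part (a). From now on the predictor is steady and forgetful.

### C.1 Forgetting the Entry State

Let $M_n$ be the transition matrix from the entry state to the exit state of a call of size $n$. Let $\beta_n$ be the largest total variation distance between two of its rows. Forgetfulness says that $\beta_{n_0}<1$.

**Lemma C.1.** *We have $\beta_n=O(n^{-\varepsilon})$ and $\mathbb E\,\beta_{J_1}=O(n^{-\varepsilon})$.*

*Proof.* Condition on the data of the first step, that is, on the sample and the classes. The call then acts on the predictor as a product

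$$
G_0M_{J_1}G_1\cdots M_{J_s}G_s\tag{C.2}
$$

of stochastic matrices. The largest distance between rows is convex, submultiplicative and at most 1. Therefore $\beta_n\le\mathbb E\prod_j\beta_{J_j}$.

Put $n_1=n_0+k$. For $n_1\le n\le sn_1+s$, the event $J_1=n_0$ has positive probability. So $\beta_n\le1-\eta$ on this finite range, for some $\eta>0$. For larger $n$, some subproblem has size at least $n_1$, and induction extends the bound to all $n\ge n_1$. Consequently,

$$
\beta_n\le\mathbb E\bigl[\beta_{J_1}(1-\eta\mathbf 1\{J_2\ge n_1\})\bigr].
$$

For $0<\varepsilon<1$, the bound (3.1) gives the uniform integrability needed for

$$
\mathbb E\Bigl[\Bigl(\frac{n+1}{J_1+1}\Bigr)^{\varepsilon}(1-\eta\mathbf 1\{J_2\ge n_1\})\Bigr]\to(1-\eta)\,\mathbb E\,D_1^{-\varepsilon}.
$$

The limit is below 1 for small $\varepsilon$. By induction, $(n+1)^\varepsilon\beta_n$ is bounded. The second claim follows from (3.1). ∎

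### C.2 The Mean

Let $o_n=\max_{x,x'}|\mu_n^x-\mu_n^{x'}|$, and compare (C.1) for two entry states. The terms $\mathbb E\,T$ differ by $O(n^{1-\varepsilon})$, and the terms with $j=1$ differ by at most $\mathbb E\,o_{J_1}$.

For $j\ge2$, the product (C.2) shows that the two conditional distributions of $x_j$ are at distance at most $\beta_{J_1}$. By part (a) and Lemma C.1, these terms differ by $O(n^{1-\varepsilon}\log n)$. After decreasing $\varepsilon$,

$$
o_n\le\mathbb E\,o_{J_1}+O(n^{1-\varepsilon}).
$$

Since $\mathbb E(J_1/n)^{1-\varepsilon}\to\mathbb E\,D_1^{1-\varepsilon}<1$, induction gives $o_n=O(n^{1-\varepsilon})$.

We may therefore replace each $x_j$ in (C.1) by $x$, at a cost of $O(n^{1-\varepsilon})$. Theorem 4.1 yields

$$
\mu_n^x=\frac a{\mathcal H}n\ln n+bn+O(n^{1-\varepsilon}),\tag{C.3}
$$

with the same $b$ for all $x$.

### C.3 The Limit Law

We have $\mathbb E\,\Phi(\mathbf D)=0$ and $\vartheta^2:=\sum_j\mathbb E\,D_j^2<1$. The right side of (5.2) thus defines a contraction on centered, square-integrable laws in the Wasserstein metric $W_2$, as in [14]. Let $X$ be its fixed point, and put

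$$
\Delta_n=\max_xW_2(Y_n^x-\mu_n^x,\;nX).
$$

Generate $\mathbf D$ and the first step, and then generate the subcalls in order. Given everything generated so far, generate subcall $j$ together with a copy $X_j$ of $X$, so that $Y^{(j)}-\mu_{J_j}^{x_j}$ and $J_jX_j$ are optimally coupled.

The conditional law of $X_j$ is always that of $X$. Hence the $X_j$ are independent of each other and of $(\mathbf D,J_1,\dots,J_s)$. The errors

$$
E_j=Y^{(j)}-\mu_{J_j}^{x_j}-J_jX_j
$$

have conditional mean zero. They are therefore orthogonal, and $\mathbb E\,E_j^2\le\mathbb E\,\Delta_{J_j}^2$. Now

$$
\begin{aligned}
Y_n^x-\mu_n^x-n\Bigl(\sum_jD_jX_j+\Phi(\mathbf D)\Bigr)
={}&\sum_jE_j+\sum_j(J_j-nD_j)X_j\\
&+\Bigl[T+\sum_j\mu_{J_j}^{x_j}-\mu_n^x-n\Phi(\mathbf D)\Bigr].
\end{aligned}
$$

The second sum is $o(n)$ in $L^2$. So is the bracket, by Lemma B.1, (C.3) and the uniform continuity of $y\ln y$ on $[0,1]$. Thus $\delta_n=\Delta_n/(n+1)$ satisfies

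$$
\delta_n\le\Bigl(\sum_j\mathbb E\Bigl[\Bigl(\frac{J_j+1}{n+1}\Bigr)^2\delta_{J_j}^2\Bigr]\Bigr)^{1/2}+o(1).
$$

The total weight on the right tends to $\vartheta^2<1$, so induction shows that $\delta_n$ is bounded. Since $J_j\to\infty$ in probability, $\limsup\delta_n\le\vartheta\limsup\delta_n$. Hence $\delta_n\to0$.

Taking second moments in (5.2) gives the formula for $\sigma^2$. If $\sigma=0$, then $\Phi$ vanishes on the open simplex. For $a>0$ this is impossible, because $r$ is rational and $\sum_jd_j\ln d_j$ is not. ∎

## D Optimal Predictors

### D.1 Unlimited Memory

Given the pivots and the past, any guess at location $i$ fails with probability at least $f_\infty(p_i)$. A call of size $n$ therefore incurs at least $a_\infty n-O(1)$ expected misses of its own, whatever preceded it. Summing over the calls and applying Theorem 4.1 gives the lower bound. Saturating counters approach it, since $f_m\to f_\infty$. This proves Theorem 5.2(a).

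### D.2 Local Predictors

A predictor that guesses an outcome of probability $p$ with frequency $\varphi$ has miss rate $p-(p-q)\varphi$. The next lemma is a polynomial form of the Hellman–Cover bound [6].

**Lemma D.1.** *Let $\varphi=A/(A+B)$, where $A$ and $B$ are homogeneous polynomials in $(p,q)$ of a common degree at most $m$, with nonnegative coefficients. Put $\lambda=A(1,1)/B(1,1)$. Then $p-(p-q)\varphi\ge f_{m,\lambda}(p)$ for all $p\in(0,1)$.*

*Proof.* Multiplying by a power of $p+q$, we may assume the degree is $m$. For $p\ge q$ we have $A\le A(1,1)p^m$ and $B\ge B(1,1)q^m$. Thus $\varphi\le\lambda p^m/(\lambda p^m+q^m)$. For $p\le q$ these inequalities are reversed, and so is the sign of $p-q$. ∎

The transition probabilities of a local automaton are nonnegative linear forms in $(p,q)$. By the tree theorem, Lemma D.1 applies with $m=K-1$, for every automaton and initial state. Theorem 5.1(a) now gives the lower bound in Theorem 5.2(b).

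For the upper bound, the cases $\lambda=0$ and $\lambda=\infty$ are static predictors. For other $\lambda$, use the Hellman–Cover counter on $\{1,\dots,K\}$. It moves up on "taken" and down on "not taken", but a move out of state $K$ is made only with probability $\delta$, and a move out of state 1 only with probability $\lambda\delta$. It predicts "taken" in state $K$ and "not taken" otherwise.

Detailed balance gives $\pi(K)/\pi(1)=\lambda(p/q)^{K-1}$. The other states have mass $O(\delta)$ for fixed $p$. As $\delta\to0$, the miss rate tends to $f_{K-1,\lambda}(p)$. Dominated convergence in (5.1) completes part (b).

### D.3 Shared Memory in CQS: Lower Bound

Write $\mathbf d=(p,q)$ and $m=2K-2$. Fix any $K$-state predictor and initial state. Let $\varphi(p)$ be the limiting frequency with which it guesses "small".

**The form of $\varphi$.** The chain of Section 5.2 has $2K$ states. Every transition into a *left* state has probability a constant times $p$. Every transition into a *right* state has probability a constant times $q$.

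Each closed class contains states of both kinds. So every root in the tree theorem has an incoming edge, which contributes a factor $p$ or $q$. The limiting probability of a state $z$ is therefore $pV_z/W$ if $z$ is a *left* state, and $qV_z/W$ if it is a *right* state. Here $W$ is the total forest weight, and $V_z$ is homogeneous with nonnegative coefficients and degree $2K-\nu-1$. Multiplying by $(p+q)^{\nu-1}$, we may take this degree to be $m$.

The *left* states have total probability $p$, and the *right* states have total probability $q$. Thus the sums of the $V_z$ over the two kinds both equal $W$ on the segment $p+q=1$. Being homogeneous of equal degree, they are the same polynomial

$$
Z(p,q)=\sum_{j=0}^mz_jp^jq^{m-j},\qquad z_j\ge0.
$$

It follows that there are $a_j,b_j\in[0,1]$, independent of $p$, with

$$
\varphi(p)=\sum_jP_j\,(pa_j+qb_j),\qquad P_j=\frac{z_jp^jq^{m-j}}{Z(p,q)}.
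$$

**Comparing $p$ with $q$.** Let $p>q$, $\rho=p/q$ and $\Gamma=\rho^m$. Let $Q_j$ be $P_j$ with $p$ and $q$ exchanged. Then

$$
\varphi(p)-\varphi(q)\le V:=\sum_j\bigl[(pP_j-qQ_j)^++(qP_j-pQ_j)^+\bigr].
$$

The ratios $P_j/Q_j$, for $z_j>0$, lie in an interval $[\ell,\ell\Gamma^2]$ that contains 1. We claim that

$$
V\le\frac{\Gamma-1}{\Gamma+1}.\tag{D.1}
$$

*Case 1: $\ell\ge1/\rho$.* Every $pP_j-qQ_j$ is nonnegative. Also $\sum_j(P_j-Q_j)^+=\sum_j(Q_j-P_j)^+\le1-\ell$. Hence

$$
V\le p-q+q\Bigl(1-\frac qp\Bigr)=\frac{p-q}p\le\frac{p-q}{p^2+q^2}=\frac{\rho^2-1}{\rho^2+1}.
$$

Since $m\ge2$, this implies (D.1).

*Case 2: $\ell\Gamma^2\le\rho$.* The expressions inside the positive parts sum to zero, so $V$ is unchanged when the $P_j$ and $Q_j$ are exchanged. The argument of Case 1 then applies.

*Case 3: $\ell<1/\rho$ and $\ell\Gamma^2>\rho$.* The function $\psi(y)=(py-q)^++(qy-p)^+$ is convex, with $\psi(\ell)=0$ and $\psi(\ell\Gamma^2)=\ell\Gamma^2-1$. We have $V=\sum_jQ_j\psi(P_j/Q_j)$, and the ratios have mean 1 under $(Q_j)$. Bounding $\psi$ by its chord gives

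$$
V\le\frac{(1-\ell)(\ell\Gamma^2-1)}{\ell(\Gamma^2-1)}
=\frac{\Gamma^2+1-\ell\Gamma^2-1/\ell}{\Gamma^2-1}
\le\frac{\Gamma-1}{\Gamma+1}.
$$

This proves (D.1).

The miss rates of the comparisons at $(p,q)$ and at $(q,p)$ add up to

$$
1-(p-q)\bigl(\varphi(p)-\varphi(q)\bigr)\ge1-(p-q)\frac{\Gamma-1}{\Gamma+1}=2f_m(p).
$$

For $t_1=t_2$, the law of $D_1$ is symmetric about $1/2$. Thus $a^-\ge\mathbb E\,f_m(D_1)$, and Theorem 5.1(a) gives the lower bound in Theorem 5.2(c).

### D.4 Shared Memory in CQS: Upper Bound

Use one counter $x\in\{1,\dots,K\}$. When $c1$ finds a small element and $x<K$, increment it with probability $\delta_x$. When $c2$ finds a large element and $x>1$, decrement it with probability $\delta_x$. Take $\delta_1=\delta_K=\delta^2$, and $\delta_x=\delta$ otherwise. Guess "small" exactly when $x=K$.

The chain is irreducible, so the predictor is steady. Write $\pi_L(x)$ and $\pi_R(x)$ for the stationary probabilities of the *left* and *right* states, and $\pi(x)$ for their sum. Balance across a cut gives

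$$
p\,\delta_x\pi_L(x)=q\,\delta_{x+1}\pi_R(x+1).
$$

Inserting this into the balance equation for a *left* state gives

$$
\pi_L(x)=p\pi(x)-p\delta_x\pi_L(x)\mathbf 1\{x<K\}+q\delta_x\pi_R(x)\mathbf 1\{x>1\}.
$$

Thus $\pi_L(x)=(p+O(\delta))\pi(x)$, and as $\delta\to0$,

$$
\frac{\delta_{x+1}\pi(x+1)}{\delta_x\pi(x)}\to\frac{p^2}{q^2}.
$$

The mass concentrates on $x=1$ and $x=K$, with $\pi(K)/\pi(1)\to(p/q)^{2K-2}$. Hence $r(p,q)\to f_{2K-2}(p)$. Dominated convergence completes the proof of Theorem 5.2. This upper bound holds for every $\mathbf t$. ∎

## E Large Memory

**Lemma E.1.** *Let $v$ be a nonnegative polynomial on $[0,1]$ with $v(\frac12)>0$. As $m\to\infty$, both the minimum over $\lambda$ of $\int_0^1(f_{m,\lambda}-f_\infty)v\,dp$ and its value at $\lambda=1$ are asymptotic to $\pi^2v(\frac12)/(48m^2)$.*

*Proof.* For $p>q$ put $x=(p/q)^m$. The values of $f_{m,\lambda}-f_\infty$ at $p$ and at $q$ add up to

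$$
(p-q)\Bigl(\frac1{1+\lambda x}+\frac1{1+x/\lambda}\Bigr)
=(p-q)\Bigl(1-\frac{x^2-1}{1+(\lambda+1/\lambda)x+x^2}\Bigr).
$$

This is smallest at $\lambda=1$. Both quantities in the lemma therefore lie between the two integrals

$$
\int_{1/2}^1\frac{2(p-q)}{1+x}\,\tilde v(p)\,dp
$$

obtained with $\tilde v(p)=\min(v(p),v(q))$ and $\tilde v(p)=\max(v(p),v(q))$. Substitute $p=\frac12+\frac y{4m}$. Then $x\ge e^y$ and $x\to e^y$. By dominated convergence, both integrals are asymptotic to

$$
\frac{v(1/2)}{4m^2}\int_0^\infty\frac{y\,dy}{1+e^y}=\frac{\pi^2v(1/2)}{48m^2}.\qquad∎
$$

Taking $m=K/2$ and $m=K-1$ proves the first two rows of Theorem 5.3.

### E.1 Deterministic Local Predictors

It remains to match the lower bound of the second row. We replace the rare moves by runs of equal outcomes, a standard device in deterministic testing [2, 15].

Let $m=\lfloor K/2\rfloor$ be large and $h=\lceil10\ln m\rceil+1$. The automaton has an upper half with states $1,\dots,m$ that predict "taken", and a mirror-image lower half. In upper state $j$:

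- "not taken" leads to $j+1$, or to lower state $m$ if $j=m$;
- "taken" leads to $j-1$ if $j>h$, and to 1 if $j\le h$.

By the balance equations, the upper stationary weights are proportional to $q^{j-1}$ for $j<h$, and to $(q^{h-1}/p)(q/p)^{j-h}$ for $j\ge h$. Normalize the flow between the halves to 1. The upper half then has weight

$$
A(p,q)=\frac{p^{m-h}}{q^m}\Bigl(1+q^{h-1}\sum_{i=1}^{m-h}(q/p)^i\Bigr),
$$

and the lower half has weight $A(q,p)$. For $p\ge q$,

$$
\frac{A(q,p)}{A(p,q)}\le(q/p)^{2m-h}+mp^{h-1}(q/p)^m .
$$

The last term is at most $m^{-3}$ for $p\le2/3$, and at most $m2^{-m}$ otherwise. By symmetry, the miss rate is at most $f_{2m-h}(p)+O(m^{-3})$, uniformly in $p$. Since $2m-h\sim K$, Lemma E.1 gives the third row.

### E.2 Shared Memory

**CQS.** The chain has $2K$ states, so the tree theorem and Lemma D.1 apply with $m=2K-1$. Together with Section D.4, this places the optimal constant between

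$$
\min_\lambda\mathbb E\,f_{2K-1,\lambda}(D_1)\qquad\text{and}\qquad\mathbb E\,f_{2K-2}(D_1).
$$

The density of $D_1$ at $1/2$ is $\omega$, so Lemma E.1 gives the fourth row.

**YQS, lower bound.** Condition on $y=D_2/(D_2+D_3)$, which is independent of $D_1$, and write $\mathbf d=(p,qy,q(1-y))$. The transition probabilities of the $2K$-state chain are nonnegative linear forms in $(p,q)$. By the tree theorem, the fraction of executions of $y1$ at which the predictor guesses "small" has the form required by Lemma D.1, with $m=2K-1$.

Since $e_{y1}\ge p$, the misses at $y1$ exceed the ideal rate by at least $p\,(f_{2K-1,\lambda}-f_\infty)(p)$. Here $\lambda$ may depend on $y$, but not on $p$. The other locations do no better than their ideal rates. Lemma E.1 and Theorem 5.1(a) give an excess of $\Omega(K^{-2})$.

**YQS, upper bound.** Store one guess for each of the four locations, and let the locations share one counter for tests. While idle, the predictor starts a test after each comparison with probability $\delta<1$, at a uniformly chosen location $i$. The test fails as soon as an outcome at $i$ agrees with the stored guess. If $m$ successive outcomes at $i$ disagree, the guess is flipped. In both cases the predictor becomes idle again. This needs $16(4m+1)$ states, so we can take $m=\Theta(K)$. The chain has one closed class, so the predictor is steady.

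A test at $i$ flips "taken" with probability $(1-p_i)^m$ and "not taken" with probability $p_i^m$. The vectors of guesses at successive tests therefore form a reversible chain. In its stationary distribution, the odds for "taken" at $i$ are $(p_i/(1-p_i))^m$.

For fixed $\mathbf d$, the mean duration of a test is bounded independently of $\delta$. The idle periods have mean of order $1/\delta$, regardless of the guesses. As $\delta\to0$, it follows that

$$
r(\mathbf d)\to\sum_ie_i(\mathbf d)f_m(p_i(\mathbf d)).
$$

Dominated convergence and Lemma E.1 give an excess of $O(K^{-2})$. This completes the proof of Theorem 5.3. ∎
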